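# A short proof of the scattering/blow-up dichotomy for the focusing NLS with partial harmonic confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ma, Song and Zheng proved a scattering/blow-up dichotomy below the ground state for the focusing intercritical Schrödinger equation on $\mathbb R^d\times\mathbb R$, $d\ge3$, with a harmonic potential in the last variable. We give a short proof of their full theorem. A scaling argument and the layer-cake formula show that the virial functional is coercive against every slowly varying weight. One interaction Morawetz identity then shows that $\|u(t)\|_{L^{\alpha+2}}$ tends to zero in the mean. Scattering follows from convolution inequalities for scalar functions of time.

## 1. Introduction

Let $d\ge3$, $z=(x,y)\in\mathbb R^d\times\mathbb R$ and $H=-\Delta_z+y^2$. We consider

$$
i\partial_tu=Hu-|u|^\alpha u,\qquad u(0)=u_0\in\Sigma,\qquad \frac4d<\alpha<\frac4{d-1}. \tag{1}
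$$

The energy space $\Sigma$ has norm $\|f\|_\Sigma^2=\|\nabla_zf\|_2^2+\|yf\|_2^2+\|f\|_2^2$. Put

$$
p=\alpha+2,\qquad \gamma=\frac12-\frac1p,\qquad \sigma=d\gamma=\frac{d\alpha}{2(\alpha+2)},\qquad \beta=\frac{p\sigma}2=\frac{d\alpha}4 .
$$

The condition on $\alpha$ says exactly that $\beta>1$ and $(d+1)\gamma<1$. Fix $\omega>0$ and set

$$
K(f)=\|\nabla_xf\|_2^2,\qquad N(f)=\|\partial_yf\|_2^2+\|yf\|_2^2+\omega\|f\|_2^2,\qquad P(f)=\|f\|_p^p .
$$

The action and the semivirial functional are

$$
S=\tfrac12(K+N)-\tfrac1pP,\qquad Q=K-\sigma P .
$$

The ground state level and the two sets below it are

$$
m=\inf\{S(\phi):\ \phi\in\Sigma\setminus\{0\},\ H\phi+\omega\phi=|\phi|^\alpha\phi\},
$$

$$
\mathcal K^+=\{f\in\Sigma\setminus\{0\}: S(f)<m,\ Q(f)\ge0\},\qquad
\mathcal K^-=\{f\in\Sigma: S(f)<m,\ Q(f)<0\}.
$$

**Theorem.** *Let $u\in C((-T_-,T_+);\Sigma)$ be the maximal solution of (1).*

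1. *If $u_0\in\mathcal K^+$, then $u$ is global, and there are $\varphi_\pm\in\Sigma$ such that $\|u(t)-e^{-itH}\varphi_\pm\|_\Sigma\to0$ as $t\to\pm\infty$.*
2. *If $u_0\in\mathcal K^-$, then for each sign one of the following holds. Either $T_\pm<\infty$ and $\|\nabla_zu(t)\|_2\to\infty$ as $t\to\pm T_\pm$, or $T_\pm=\infty$ and $\|\nabla_zu(t_n)\|_2\to\infty$ along some sequence $t_n\to\pm\infty$. If also $|x|u_0\in L^2$, in particular if $|z|u_0\in L^2$, then both $T_\pm$ are finite.*

### Previous results

Ardila and Carles [2] proved this dichotomy for $1\le d\le4$ by concentration-compactness and rigidity. Their scattering argument needs $\alpha\ge1$.

The theorem as stated is due to Liu, Ma, Song and Zheng [10, Theorem 1.1]. To our knowledge, theirs is the only earlier proof that covers $d\ge5$. It adapts the interaction Morawetz method of Dodson and Murphy [6], which Luo [11] had carried over to $\mathbb R^d\times\mathbb T$. For part 2 it refers to [2].

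### What is new

Our contribution is the proof. Each of the three main components of [10] is replaced by an elementary argument.

* **Coercivity (§3).** In [10], $S$ is minimized on $\{Q=0\}$. A mountain pass and deformation argument shows that the minimizer solves the elliptic equation, and a truncated virial identity identifies its level with $m$. We need none of this. The ordinary ground state and the intermediate value theorem give one inequality (Lemma 3), and the layer-cake formula inserts any slowly varying weight into it (Lemma 4).
* **The Morawetz estimate (§4).** We use one explicit vector field and apply Lemma 4 to $|u|$. This removes the local Galilean transformations, the averages over centres and scales, and the angular derivative terms.
* **Scattering (§5).** We show that a bounded solution scatters as soon as $\|u(t)\|_p\to0$ in the mean. The proof uses ordinary Lebesgue norms on $\mathbb R^{d+1}$. It needs no fractional Hermite–Sobolev spaces, fractional chain rule or vector-valued interpolation. The required space-time estimates are proved here from the dispersive estimate.

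We also prove part 2 in full (§6). No result of [10] is used, and from [2] we take only the local Cauchy theory.

### Borrowed ideas

The overall plan, a Morawetz estimate with a logarithmically slow weight followed by a scattering criterion, is that of [6]. Interaction Morawetz functionals come from [5], and were used with weights depending only on $x$ in [1]. Passing to $|u|$ in the interaction identity is related to the decomposition of Planchon and Vega [13]. Su and Zhao [14] use this step for almost periodic solutions of the focusing energy-critical equation.

Comparing the Nehari and virial constraints along a scaling curve is a familiar device; for this equation see [12, 2]. Splitting Duhamel's integral into a recent and a distant past follows Tao [15]. Convolution inequalities for $\|u(t)\|_p$ are classical [4], and global Strichartz estimates for $H$ are due to [1]. Lemma 1 is a form of Lions' lemma [9]. Section 6 follows Glassey [8] and Du, Wu and Zhang [7].

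## 2. Standard tools

Write $U(t)=e^{-itH}$ and $F(u)=|u|^\alpha u$. Unmarked spatial integrals are over $\mathbb R^{d+1}$. The symmetry $u(t)\mapsto\bar u(-t)$ preserves (1) and $\mathcal K^\pm$, so we treat only $t\ge0$. Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$.

**Linear flow.** The group $U(t)$ is strongly continuous and unitary on $L^2$ and on $\Sigma$. The free kernel in $x$, Mehler's formula in $y$ and interpolation give

$$
\|U(t)f\|_r\lesssim\big(|t|^d|\sin2t|\big)^{-(\frac12-\frac1r)}\|f\|_{r'},\qquad 2\le r\le\infty,\quad t\notin\tfrac\pi2\mathbb Z. \tag{2}
$$

**Local theory.** The usual fixed point argument (see [2, §2]) gives a unique maximal solution $u\in C((-T_-,T_+);\Sigma)$. It satisfies

$$
u(t)=U(t-T)u(T)+i\int_T^tU(t-s)F(u(s))\,ds \tag{3}
$$

and conserves $\|u\|_2$ and $S(u)$. If $T_+<\infty$, then $\|\nabla_zu(t)\|_2\to\infty$ as $t\to T_+$. By construction, $u$, $\nabla_zu$ and $yu$ lie locally in time in the Strichartz space $L_t^{2/((d+1)\gamma)}L^p_z$, and hence in $L^2_{t,\mathrm{loc}}L_z^p$.

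**Local conservation laws.** Let $\rho=|u|^2$ and $j=\operatorname{Im}(\bar u\nabla_xu)$. Let $a:\mathbb R^d\to\mathbb R$ and $b:\mathbb R^d\to\mathbb R^d$ be smooth functions of $x$, bounded together with all their derivatives. Then

$$
\frac d{dt}\int a\rho=2\int\nabla a\cdot j, \tag{4}
$$

$$
\frac d{dt}\int b\cdot j=2\operatorname{Re}\sum_{l,n=1}^d\int\partial_lb_n\,\partial_l\bar u\,\partial_nu-2\gamma\int(\operatorname{div}b)|u|^p-\frac12\int(\Delta\operatorname{div}b)\rho . \tag{5}
$$

These are the usual virial identities. The operator $-\partial_y^2+y^2$ contributes nothing because it commutes with $a$, $b$ and $\nabla_x$. To justify them, mollify in $x$ and pass to the limit, using $\nabla_xu\in L^2_{t,\mathrm{loc}}L^p_z$ and $F(u)\in C_tL_z^{p'}$.

**Concentration on a cube.** On $\mathbb R^{d+1}$ and on unit cubes we have the Gagliardo–Nirenberg inequality

$$
\|f\|_{L^p}\lesssim\|f\|_{L^2}^\theta\|f\|_{H^1}^{1-\theta},\qquad\theta=1-(d+1)\gamma>0. \tag{6}
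$$

**Lemma 1.** *There is $\kappa>1$ such that, whenever $\|f\|_{H^1}\le A$, some unit cube $B\subset\mathbb R^{d+1}$ satisfies*

$$
\int_B|f|^2\int_B|f|^p\gtrsim_A\|f\|_p^\kappa .
$$

*Proof.* Tile $\mathbb R^{d+1}$ by unit cubes $B'$, and let $B$ maximize $\|f\|_{L^p(B')}$. By the Sobolev inequality on each cube,

$$
\|f\|_p^p\le\|f\|_{L^p(B)}^\alpha\sum_{B'}\|f\|_{L^p(B')}^2\lesssim A^2\|f\|_{L^p(B)}^\alpha .
$$

Also $\|f\|_{L^p(B)}\lesssim_A\|f\|_{L^2(B)}^\theta$ by (6). Take $\kappa=\frac p\alpha\left(p+\frac2\theta\right)$. ∎

## 3. Coercivity

The first lemma is the standard construction of the ground state. We include it for completeness.

**Lemma 2.** *We have $0<m<\infty$, and $S(f)\ge m$ for every nonzero $f\in\Sigma$ with $K(f)+N(f)=P(f)$.*

*Proof.* Let $\mu=\inf\{(K+N)(f):P(f)=1\}$, which is positive by (6). If $f\ne0$ and $K+N=P$, then $P\ge\mu P^{2/p}$, so $S=\gamma P\ge\gamma\mu^{p/\alpha}$. Nonzero solutions of the elliptic equation satisfy $K+N=P$. It therefore suffices to find such a solution with action $\gamma\mu^{p/\alpha}$.

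Let $f_n$ be a minimizing sequence for $\mu$. By Lemma 1, $\int_{B_n}|f_n|^2\gtrsim1$ on some unit cubes $B_n$. These stay within a bounded distance of $\{y=0\}$, because $\|yf_n\|_2$ is bounded. After translating in $x$ and passing to a subsequence, Rellich's theorem gives $f_n\rightharpoonup f\ne0$ in $\Sigma$ and $f_n\to f$ almost everywhere.

The Brezis–Lieb lemma [3] gives $P(f_n-f)\to1-P(f)$. Hence

$$
\mu=(K+N)(f)+\lim_n\,(K+N)(f_n-f)\ge\mu\big[P(f)^{2/p}+(1-P(f))^{2/p}\big].
$$

Since $2/p<1$ and $P(f)>0$, this forces $P(f)=1$, so $f$ is a minimizer. Thus $(H+\omega)f=\mu|f|^\alpha f$, and $\mu^{1/\alpha}f$ is the required solution. ∎

Define

$$
I=S-\frac{Q}{2\beta}=\frac12N+\frac{\beta-1}{2\beta}K .
$$

Note that $I(f)\simeq\|f\|_\Sigma^2$.

**Lemma 3.** *If $I(f)<m$, then $\sigma P(f)\le\big(I(f)/m\big)^{\beta-1}K(f)$.*

*Proof.* Let $f\ne0$, and write $K,N,P,I$ for the values at $f$, all of which are positive. For $f_\lambda(x,y)=\lambda^{d/4}f(\sqrt\lambda\,x,y)$ the first three become $\lambda K$, $N$ and $\lambda^\beta P$.

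The function $\lambda K+N-\lambda^\beta P$ changes sign on $(0,\infty)$. By Lemma 2, $S(f_\lambda)\ge m$ at a zero of this function. On the other hand, $S(f_\lambda)=\frac12(\lambda K+N)-\frac1p\lambda^\beta P$ is maximal at the point $\lambda_*$ with $\lambda_*^{\beta-1}=K/(\sigma P)$. Therefore

$$
m\le S(f_{\lambda_*})=\frac12N+\frac{\beta-1}{2\beta}\lambda_*K\le\max(1,\lambda_*)\,I .
$$

As $I<m$, we get $\lambda_*\ge m/I$, which is the claim. ∎

Suppose $S(u_0)<m$. If $Q(u(t))\ge0$, then $I(u(t))\le S(u_0)$. If $Q(u(t))<0$, then $I(u(t))\ge m$ by Lemma 3. The continuous function $I(u(t))$ cannot cross the gap between these values. Since $Q=2\beta(S-I)$, throughout the lifespan we have

$$
u_0\in\mathcal K^+\ \Longrightarrow\ I(u(t))\le S(u_0)<m, \tag{7}
$$

$$
u_0\in\mathcal K^-\ \Longrightarrow\ Q(u(t))\le-2\beta\,(m-S(u_0))<0 . \tag{8}
$$

In particular, solutions with data in $\mathcal K^+$ are global and bounded in $\Sigma$.

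**Lemma 4 (weighted coercivity).** *Let $0<m_0<m$. There are $\delta,C>0$ such that the following holds for all sufficiently small $\varepsilon>0$. If $I(f)\le m_0$ and $W:\mathbb R^d\to[0,1]$ is Lipschitz with $|\nabla W|\le\varepsilon$, then*

$$
\int W(x)\big(|\nabla_xf|^2-\sigma|f|^p\big)\,dz\ \ge\ \delta\int W(x)|f|^p\,dz-C\sqrt\varepsilon .
$$

*Proof.* Put $\eta=\sqrt\varepsilon$. For $\tau\in[0,1]$ let $\chi_\tau=\min\{1,(W-\tau)_+/\eta\}$. Then

$$
\mathbf 1_{\{W>\tau+\eta\}}\le\chi_\tau\le\mathbf 1_{\{W>\tau\}},\qquad|\nabla\chi_\tau|\le\eta .
$$

Since $\chi_\tau$ depends only on $x$ and $\|f\|_\Sigma\lesssim1$,

$$
N(\chi_\tau f)\le N(f),\qquad K(\chi_\tau f)\le\int_{\{W>\tau\}}|\nabla_xf|^2+C\eta .
$$

So $I(\chi_\tau f)\le(m_0+m)/2$ when $\eta$ is small. Define $\delta>0$ by $\sigma+\delta=\sigma\big(2m/(m_0+m)\big)^{\beta-1}$. Lemma 3 gives $(\sigma+\delta)P(\chi_\tau f)\le K(\chi_\tau f)$, and hence

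$$
(\sigma+\delta)\int_{\{W>\tau+\eta\}}|f|^p\le\int_{\{W>\tau\}}|\nabla_xf|^2+C\eta .
$$

Integrating over $\tau\in[0,1]$ gives

$$
(\sigma+\delta)\int(W-\eta)_+|f|^p\le\int W|\nabla_xf|^2+C\eta .
$$

The lemma follows because $(W-\eta)_+\ge W-\eta$ and $P(f)\lesssim1$. ∎

## 4. Decay in the mean

**Proposition 5.** *If $u_0\in\mathcal K^+$, then*

$$
\lim_{T\to\infty}\frac1T\int_0^T\|u(t)\|_p\,dt=0. \tag{9}
$$

*Proof.* Constants in this proof may depend on $u_0$, but not on $t$ or on the small parameter $\varepsilon>0$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, let

$$
\psi(x)=\zeta\big(\varepsilon\log\langle x\rangle\big),\qquad b(x)=x\,\psi(x).
$$

The function $\psi$ is even, smooth and compactly supported, and $0\le\psi\le1$. For each $n\ge1$ it satisfies $|\nabla^n\psi|\lesssim_n\varepsilon\langle x\rangle^{-n}$. Hence, uniformly in $x$,

$$
\partial_lb_n=\psi\,\delta_{ln}+O(\varepsilon),\qquad\Delta\operatorname{div}b=O(\varepsilon). \tag{10}
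$$

Write $z'=(x',y')$ and define

$$
a(t,x')=\int b(x-x')\cdot j(t,z)\,dz,\qquad\mathcal M(t)=\int a(t,x')\,\rho(t,z')\,dz' .
$$

Since $u$ is bounded in $\Sigma$, we have $|\mathcal M(t)|\lesssim\|b\|_\infty$. By (5), the map $t\mapsto a(t,\cdot)$ is $C^1$ with values in $L^\infty$. By (5) and (10),

$$
\partial_ta=2\int\psi(x-x')\big(|\nabla_xu|^2-\sigma|u|^p\big)\,dz+O(\varepsilon),\qquad
\nabla_{x'}a=-\int\psi(x-x')\,j\,dz+O(\varepsilon).
$$

Put $W(t,x)=\int\psi(x-x')\rho(t,z')\,dz'$. The product rule and (4) give

$$
\mathcal M'=2\int W\big(|\nabla_xu|^2-\sigma|u|^p\big)\,dz-2\iint\psi(x-x')\,j(z)\cdot j(z')\,dz\,dz'+O(\varepsilon).
$$

Let $v=j/|u|$ where $u\ne0$, and $v=0$ elsewhere. Almost everywhere,

$$
|\nabla_xu|^2=\big|\nabla_x|u|\big|^2+|v|^2,\qquad
j(z)\cdot j(z')\le\tfrac12\rho(z')|v(z)|^2+\tfrac12\rho(z)|v(z')|^2 .
$$

As $\psi$ is even and nonnegative, the double integral is at most $\int W|v|^2$. Thus

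$$
\mathcal M'\ge2\int W\Big(\big|\nabla_x|u|\big|^2-\sigma|u|^p\Big)\,dz-C\varepsilon .
$$

We have $0\le W\le\|u_0\|_2^2$ and $|\nabla W|\lesssim\varepsilon$. By (7), $I(|u|)\le I(u)\le S(u_0)<m$. Lemma 4, applied to $|u|$ and $W/\|u_0\|_2^2$, gives

$$
\mathcal M'\ge2\delta\int W|u|^p-C\sqrt\varepsilon .
$$

For small $\varepsilon$ we have $\psi=1$ on $\{|x|\le\sqrt d\}$. Then $\int W|u|^p\ge\int_B|u|^2\int_B|u|^p$ for every cube $B$ of the standard unit tiling. Lemma 1 now yields

$$
\|u(t)\|_p^\kappa\le C\mathcal M'(t)+C'\sqrt\varepsilon .
$$

Integrating in time,

$$
\frac1T\int_0^T\|u(t)\|_p^\kappa\,dt\lesssim\frac{\|b\|_\infty}T+\sqrt\varepsilon .
$$

Let $T\to\infty$ and then $\varepsilon\to0$. Hölder's inequality gives (9). ∎

## 5. Decay in the mean implies scattering

**Proposition 6.** *Let $u$ be a solution of (1) on $[0,\infty)$ that is bounded in $\Sigma$ and satisfies (9). Then $U(-t)u(t)$ converges in $\Sigma$ as $t\to\infty$.*

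Since $U(t)$ is unitary on $\Sigma$, part 1 of the theorem follows from (7) and Propositions 5 and 6.

### 5.1. Estimates for functions of time

Let $k(t)=(|t|^d|\sin2t|)^{-\gamma}$. By (2), $\|U(t)\|_{L^{p'}\to L^p}\lesssim k(t)$.

If $t=n\pi/2+\tau$ with $n\in\mathbb Z$ and $|\tau|\le\pi/4$, then $|\sin2t|\ge|\tau|$ and $|t|\gtrsim|n|$. Treating $n=0$ separately, we get for all $\lambda>0$

$$
\big|\{t:|t|^d|\sin2t|<\lambda\}\big|\lesssim\lambda^{\frac1{d+1}}+\sum_{n\ge1}\min(1,\lambda n^{-d})\lesssim\lambda^{\frac1{d+1}}+\lambda^{\frac1d}.
$$

So $|\{k>\lambda\}|\lesssim\lambda^{-1/((d+1)\gamma)}$ for $\lambda\ge1$, and $|\{k>\lambda\}|\lesssim\lambda^{-1/\sigma}$ for $\lambda\le1$. Since $(d+1)\gamma<1$, this shows that

$$
k=k_1+k_2,\qquad k_1=k\mathbf 1_{\{k>1\}}\in L^1,\qquad k_2=k\mathbf 1_{\{k\le1\}}\in L^{1/\sigma,\infty}\cap L^\infty . \tag{11}
$$

Set $q_0=2/\sigma$ and $q=\alpha/(1-\sigma)$. From $\sigma<1$ and $p\sigma>2$ we get $2<q_0<q<\infty$. We use three spaces of functions on $\mathbb R$:

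$$
X=L^2+L^{q_0},\qquad X'=L^2\cap L^{q_0'},\qquad Y=L^q\cap L^\infty .
$$

The spaces $X$ and $X'$ are dual to each other. For an interval $J$ we write $\|h\|_{X(J)}=\|\mathbf 1_Jh\|_X$, and likewise for $X'$ and $Y$.

**Lemma 7.** *For nonnegative functions $g,h$ on $\mathbb R$,*

$$
\|k*h\|_X\lesssim\|h\|_{X'},\qquad
\|g^\alpha h\|_{X'}\lesssim\|g\|_Y^\alpha\|h\|_X,\qquad
\|k*g^{\alpha+1}\|_Y\lesssim\|g\|_Y^{\alpha+1}.
$$

*Proof.* Convolution with $k_1$ is bounded on every $L^r$. By the weak Young inequality, convolution with $k_2$ maps $L^{r_1}$ to $L^{r_2}$ whenever $1<r_1<r_2<\infty$ and

$$
\frac1{r_1}-\frac1{r_2}=1-\sigma=\frac\alpha q .
$$

The choice $(r_1,r_2)=(q_0',q_0)$ gives the first bound.

By Hölder's inequality, multiplication by $g^\alpha\in L^{q/\alpha}\cap L^\infty$ maps $L^{r_2}$ to $L^{r_1}$ whenever $0\le1/r_1-1/r_2\le\alpha/q$. This covers all $r_2\in\{2,q_0\}$ and $r_1\in\{2,q_0'\}$, and gives the second bound.

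For the third, the $k_1$ part is bounded by $C\|g^{\alpha+1}\|_Y\lesssim\|g\|_Y^{\alpha+1}$. For the $k_2$ part take $(r_1,r_2)=(q/(\alpha+1),q)$. Here $1/r_1'=\sigma-1/q\in(0,\sigma)$. So $r_1>1$, and the weak Young inequality gives the $L^q$ bound. Moreover $k_2\in L^{r_1'}$ by (11), so Hölder's inequality gives the $L^\infty$ bound. ∎

Expanding the square and using the first bound, we find

$$
\Big\|\int U(-s)G(s)\,ds\Big\|_2^2\lesssim\iint k(t-s)\|G(t)\|_{p'}\|G(s)\|_{p'}\,ds\,dt\lesssim\big\|\,\|G(\cdot)\|_{p'}\big\|_{X'}^2 . \tag{12}
$$

This holds first for smooth compactly supported $G$, and then in general by density. The dual estimate is

$$
\big\|\,\|U(\cdot)f\|_p\big\|_X\lesssim\|f\|_2 . \tag{13}
$$

### 5.2. Proof of Proposition 6

Constants may depend on $\sup_{t\ge0}\|u(t)\|_\Sigma$. For $T\ge0$ put

$$
g(t)=\|u(t)\|_p,\qquad\ell_T(t)=\mathbf 1_{\{t\ge T\}}\|U(t-T)u(T)\|_p .
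$$

These functions are uniformly bounded, by (6).

By (13) we can write $\ell_T=h_1+h_2$ with $\|h_1\|_{L^2}+\|h_2\|_{L^{q_0}}\lesssim1$. At each time, $\ell_T\le2|h_1|$ or $\ell_T\le2|h_2|$. Hence

$$
\|\ell_T\|_{L^q}^q\lesssim\|\ell_T\|_{L^\infty}^{q-2}+\|\ell_T\|_{L^\infty}^{q-q_0}. \tag{14}
$$

In particular $\ell_0\in L^q$. It is also uniformly continuous on $[0,\infty)$, because $U$ is a strongly continuous unitary group on $\Sigma$. So $\ell_0(t)\to0$ as $t\to\infty$.

**Step 1: $\liminf_{T\to\infty}\|\ell_T\|_Y=0$.** Let $1\le L\le T\le t$. By (3),

$$
U(t-T)u(T)=U(t)u_0+w_1+w_2,
$$

where

$$
w_1=i\int_0^{T-L}U(t-s)F(u(s))\,ds,\qquad w_2=i\int_{T-L}^TU(t-s)F(u(s))\,ds .
$$

Again by (3), $w_1=U(t-T+L)u(T-L)-U(t)u_0$, so $\|w_1\|_2\le2\|u_0\|_2$.

Let $\nu=\frac12\min(1,\alpha)$ and $\frac1r=\frac12-\nu$. Then $r\in(p,\infty]$, since $\nu>\gamma$. Also $(\alpha+1)r'=\max(2,\alpha+1)\in[2,p]$, so $\|F(u(s))\|_{r'}\lesssim1$. Finally $\nu<1<d\nu$, because $d\ge3$ and $d\alpha>4$. Thus (2) gives

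$$
\|w_1\|_r\lesssim\int_L^\infty\big(s^d|\sin2s|\big)^{-\nu}ds\lesssim L^{1-d\nu}.
$$

Interpolating between $L^2$ and $L^r$, we get $\|w_1\|_p\lesssim L^{-c}$ with $c=(d\nu-1)\gamma/\nu>0$.

For $w_2$, use $\|F(u)\|_{p'}=g^{\alpha+1}$ and split the integral according to whether $k(t-s)>L$:

$$
\|w_2\|_p\lesssim\int_{T-L}^Tk(t-s)g(s)^{\alpha+1}ds\lesssim\int_{\{k>L\}}k+L\int_{T-L}^Tg .
$$

Altogether,

$$
\|\ell_T\|_{L^\infty}\lesssim\sup_{t\ge T}\ell_0(t)+L\int_{T-L}^Tg+L^{-c}+\int_{\{k>L\}}k .
$$

For fixed $L$, (9) implies $\liminf_{T\to\infty}\int_{T-L}^Tg=0$. So the first two terms tend to zero along a sequence $T\to\infty$. The last two tend to zero as $L\to\infty$, by (11). Hence $\liminf_{T\to\infty}\|\ell_T\|_{L^\infty}=0$, and (14) completes the step.

**Step 2: $g$ is eventually small in $Y$.** Given a small $\eta>0$, choose $T$ with $\|\ell_T\|_Y\le\eta$. Let $J=[T,T']$. On $J$, (3) gives

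$$
g\le\ell_T+C\,k*(\mathbf 1_Jg^{\alpha+1}).
$$

By Lemma 7,

$$
\|g\|_{Y(J)}\le\eta+C\|g\|_{Y(J)}^{\alpha+1}.
$$

The left side is continuous in $T'$, and tends to $g(T)=\ell_T(T)\le\eta$ as $T'\downarrow T$. For small $\eta$, a continuity argument gives $\|g\|_{Y([T,\infty))}\le2\eta$.

**Step 3: convergence in $\Sigma$.** Let $D$ range over the operators

$$
1,\quad\partial_{x_1},\ \dots,\ \partial_{x_d},\quad y+\partial_y,\quad y-\partial_y .
$$

Since $[H,y\pm\partial_y]=\mp2(y\pm\partial_y)$, each $D$ commutes with $U(t)$ up to a scalar factor of modulus one. Pointwise, $\sum_D|Df|\simeq|f|+|\nabla_zf|+|yf|$.

Put $h(t)=\sum_D\|Du(t)\|_p$. The bound $|\nabla_zF(u)|\le(\alpha+1)|u|^\alpha|\nabla_zu|$ and Hölder's inequality give

$$
\sum_D\|DF(u)\|_{p'}\lesssim g^\alpha h .
$$

Applying $D$ to (3), we obtain for almost every $t\in J$

$$
h(t)\lesssim\sum_D\|U(t-T)Du(T)\|_p+k*(\mathbf 1_Jg^\alpha h)(t).
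$$

By (13), Lemma 7 and Step 2,

$$
\|h\|_{X(J)}\lesssim1+\|g^\alpha h\|_{X'(J)}\lesssim1+\eta^\alpha\|h\|_{X(J)} .
$$

The left side is finite, since $h\in L^2_{\mathrm{loc}}$ by the local theory. The constants do not depend on $\eta$, $T$ or $T'$. For small $\eta$ we conclude that $\|g^\alpha h\|_{X'(J)}\lesssim1$ uniformly in $T'$. Thus $g^\alpha h\in X'([T,\infty))$.

Finally, (3) and (12) give

$$
\|U(-t_2)u(t_2)-U(-t_1)u(t_1)\|_\Sigma\lesssim\|g^\alpha h\|_{X'([t_1,t_2])}\longrightarrow0\qquad(t_2>t_1\to\infty).
$$

This proves Proposition 6, and with it part 1 of the theorem. ∎

## 6. Blow-up

Let $u_0\in\mathcal K^-$. By (8), $Q(u(t))\le-\delta$ throughout the lifespan, for some $\delta>0$. For $R\ge1$ define

$$
a_R(x)=\int_0^{|x|}r\,\zeta(r/R)\,dr,\qquad b_R=\nabla a_R=x\,\zeta(|x|/R),\qquad V(t)=\int a_R\,\rho\ge0 .
$$

Since $\zeta\le1$ and $\zeta'\le0$, the Hessian of $a_R$ is at most the identity. Also $\operatorname{div}b_R$ is bounded uniformly in $R$ and equals $d$ on $\{|x|\le R\}$, and $\Delta\operatorname{div}b_R=O(R^{-2})$. So (4) and (5) give

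$$
V''(t)\le4Q(u(t))+C\int_{\{|x|>R\}}|u(t)|^p+CR^{-2}. \tag{15}
$$

Suppose that $T<T_+$ and $\|u(t)\|_{H^1}\le A$ on $[0,T]$. Let $\chi=1-\zeta(2|x|/R)$. For $t\in[0,T]$, (6) and (4) give

$$
\int_{\{|x|>R\}}|u(t)|^p\le C_A\|\chi u(t)\|_2^{p\theta},\qquad
\|\chi u(t)\|_2^2\le\int_{\{|x|>R/2\}}|u_0|^2+C_A\frac TR .
$$

Hence there are $R_A,\eta_A>0$, depending only on $A$ and $u_0$, with the following property. If $R\ge R_A$ and $T\le\eta_AR$, then (15) gives $V''\le-2\delta$ on $[0,T]$.

In that case, with $\Lambda_R=\|\min(|x|,2R)\,u_0\|_2$,

$$
0\le V(T)\le V(0)+TV'(0)-\delta T^2\le\tfrac12\Lambda_R^2+2T\Lambda_R\|\nabla_xu_0\|_2-\delta T^2 .
$$

Therefore

$$
T\le C_0\Lambda_R\qquad\text{whenever } R\ge R_A\text{ and }T\le\eta_AR, \tag{16}
$$

where $C_0$ depends on $u_0$ but not on $A$.

If $T_+<\infty$, then $\|\nabla_zu(t)\|_2\to\infty$ as $t\to T_+$, by the local theory.

Suppose $T_+=\infty$ and $\|u(t)\|_{H^1}\le A$ for all $t\ge0$. Taking $T=\eta_AR$ in (16) gives $\eta_A\le C_0\Lambda_R/R$ for all large $R$. This is impossible, because $\Lambda_R/R\to0$ by dominated convergence. Since the mass is conserved, $T_+=\infty$ therefore implies $\|\nabla_zu(t_n)\|_2\to\infty$ along some sequence $t_n\to\infty$.

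Finally, let $|x|u_0\in L^2$. Given any $T<T_+$, take $A=\max_{[0,T]}\|u(t)\|_{H^1}$ and then take $R$ large. By (16), $T\le C_0\||x|u_0\|_2$. Hence $T_+\le C_0\||x|u_0\|_2<\infty$. This proves part 2 and completes the proof of the theorem. ∎
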